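\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\begin{center}
{\large\bf The factors of KMS weights on graph $C^*$-algebras}

\medskip
{\bf Their range and their dependence on the temperature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

An extremal KMS state generates a factor. For graph $C^*$-algebras the identification of this factor goes back to the work on finite graphs by Enomoto, Fujii and Watatani, \cite{EFW}, and by Okayasu, \cite{O}. Infinite graphs, where KMS weights are the natural objects, were taken up by Thomsen. In \cite{Th1} he computed the $\Gamma$-invariant of the conservative KMS weight of a generalized gauge action; see also \cite{Th2}. He also found that for the gauge action on a strongly connected graph with countably many exits, all other extremal KMS weights have type $I_\infty$ or $II_\infty$. In \cite{Th3} he went on to compute the $S$-invariant of the dissipative KMS weights, and he obtained examples of type $III_0$ from Araki--Woods factors. These invariants do not separate factors of type $III_0$. They also do not tell which factors occur, or how the factors at different temperatures are related. For the simplices of KMS states, questions of the last kind have been studied since \cite{BEK}, and for graphs in \cite{Th5}.

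The purpose of this paper is to answer these questions for the factors. Fix $h>0$ and a generalized gauge action on the algebra of a strongly connected graph. The rays of extremal KMS weights that have inverse temperature at least $h$ and are not of type $I$ form a standard Borel space $X$. On $X$ we have the inverse temperature $b(x)$ and a Borel field $M_x$ of infinite injective factors. For the gauge action, $2\pi/b(x)$ lies in Connes' invariant $T(M_x)$. Our main result, Theorem \ref{main}, is that \emph{there are no other restrictions}. Every such family $(X,b,M_x)$ is realised, at every temperature and with the exact multiplicities, by a graph in which each vertex emits and receives at most two edges. The only additional extremal rays are countably many of type $I_\infty$ at each temperature. In particular, the gauge action on a single graph produces, at every $\beta\ge h$, all infinite injective factors $M$ with separable predual and $2\pi/\beta\in T(M)$. With a potential taking only the values $1$ and $\sqrt2$ the condition on $T(M)$ disappears.

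It is natural to ask for more: given a Borel field $\beta\mapsto M_\beta$, is there an action with exactly one ray of $\beta$-KMS weights for each $\beta\geq h$, and with factor $M_\beta$? In Section \ref{unique} we show that this can be achieved with uniqueness at every $\beta\geq h$ and with the right factor at almost every $\beta$, relative to any given $\sigma$-finite measure. We also show that it can not be achieved at every $\beta$. When the KMS weights of the gauge action are unique, the sets that occur as the set of $\beta$ with type $III_{e^{-\beta}}$ are precisely the $G_\delta$ sets. We do not characterise all fields that can be realised everywhere with unique KMS weights, and we prescribe nothing below $h$.

The starting point, in Section \ref{flow}, is a description of the flow of weights as a Poisson boundary. It determines the factor of every extremal KMS weight up to isomorphism. This adapts an idea of Connes and Woods, \cite{CW}; see also \cite{R}, and the work of Izumi, \cite{I}, on gauge actions of Cuntz--Pimsner algebras. That every ergodic flow is the boundary of some matrix-valued random walk is known from \cite{CW} and \cite{AEG}. In Section \ref{walks} we prove a sharper form of this, in which all entries of each matrix have the same mass and the walk is a Borel function of the flow. The first property gives control of \emph{all} KMS weights of the graphs we build, and the second lets us treat uncountably many factors at once. Section \ref{diagrams} turns acyclic graphs into strongly connected ones, using return paths as in \cite{Th4}, \cite{Th5} and tails as in \cite{DT}.

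\section{Preparations}

All graphs are countable and directed, with range and source maps $r$ and $s$. For the definitions of $C^*(G)$, of KMS weights and of extremality we follow Section 2 of \cite{Th1}. A \emph{potential} is a real function $F$ on the edges, extended additively to finite paths. It defines the action $\alpha^F_t(S_e)=e^{itF(e)}S_e$, and $F=1$ gives the gauge action. The letter $G$ always denotes a strongly connected graph which is not a single loop, so that $C^*(G)$ is simple, nuclear and purely infinite. We assume $\beta>0$; negative $\beta$ are covered by changing the sign of $F$. For a KMS weight $\varphi$ we set $M(\varphi)=\pi_\varphi(C^*(G))''$.

Let $P(G)$ be the set of infinite paths, and let $\Omega_G$ consist of $P(G)$ and the finite paths ending at an infinite emitter. Let $Z(\mu)$ be the set of paths that begin with $\mu$. Paths of the form $\mu z$ and $\mu'z$ are \emph{tail equivalent}. A non-zero Borel measure $m$ on $\Omega_G$ is \emph{$\beta$-conformal} when $m(Z(v))<\infty$ for all vertices $v$ and
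$$
m(\mu D)=e^{-\beta F(\mu)}m(D)
$$
for all finite paths $\mu$ and all Borel sets $D\subseteq Z(r(\mu))$. We use the same definition for measures on $P(B)$ when $B$ is an arbitrary graph. The following facts can be found in \cite{Th4}, Sections 2--4 of \cite{Th5} and Section 2 of \cite{Th3}.
\begin{itemize}
\item The $\beta$-KMS weights for $\alpha^F$ correspond bijectively to the $\beta$-conformal measures on $\Omega_G$. The extremal weights correspond to the measures that are ergodic for tail equivalence.
\item For any graph $B$, the formula $\psi_v=m(Z(v))$ gives a bijection from the $\beta$-conformal measures on $P(B)$ onto the \emph{harmonic vectors}, that is, the non-zero vectors $\psi\ge0$ with $\psi_v=\sum_{s(e)=v}e^{-\beta F(e)}\psi_{r(e)}$ for all $v$.
\item For a vertex $v$ of $G$, restriction gives a bijection from the rays of $\beta$-KMS weights onto the $\beta$-KMS states of the corner $P_vC^*(G)P_v$. The state coming from $\varphi$ generates $P_vM(\varphi)P_v$.
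\end{itemize}
Since $P_v$ is an infinite projection, $P_vM(\varphi)P_v\simeq M(\varphi)$ when $\varphi$ is extremal. All our results are therefore also results about KMS states on the unital algebra $P_vC^*(G)P_v$.

Let $m$ be $\beta$-conformal on $\Omega_G$. All cylinder sets have positive measure, and there are at least two first-return loops $\nu$ at $v$. Their cylinder sets are disjoint, so $\sum_\nu e^{-\beta F(\nu)}\le1$. Hence $F$ is strictly positive on all loops, and the possible values of $\beta$ are bounded away from $0$. This explains the role of $h$. It follows also that the eventually periodic paths form a null set, and we discard them. Then $c(\mu z,\mu'z)=F(\mu)-F(\mu')$ is a well-defined cocycle on the tail equivalence relation.

Let $Y$ be a Borel set of paths. A $\sigma$-finite measure $m$ on $Y$ is \emph{conformal on $Y$} when $e^{\beta F(\mu)}m(\mu D)=e^{\beta F(\mu')}m(\mu'D)$ whenever $\mu D,\mu'D\subseteq Y$. We let $\mathcal I(m)$ be the algebra of functions $f\in L^\infty(Y\times\R,m\times dy)$ such that
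$$
f(z,y)=f(z',y+c(z,z'))
$$
almost everywhere for tail equivalent $z,z'\in Y$. Here and below $\tau_t$ denotes translation in the real variable, $\tau_tf(\cdot,y)=f(\cdot,y-t)$. The saturation of $Y$ can be cut into countably many Borel pieces, each of which is carried into $Y$ by a map $\mu z\mapsto\mu'z$. This gives the following standard principle.
\begin{itemize}
\item[(R)] A conformal measure on $Y$ has a unique conformal extension to the saturation of $Y$. Passing to the extension changes neither ergodicity, nor the existence of atoms, nor the flow $(\mathcal I(m),\tau)$.
\end{itemize}

The \emph{flow of weights} of a factor $M$ is the restriction $\theta$ of the dual action to the centre of the core $M\rtimes_\sigma\R$, where $\sigma$ is a modular group. It is ergodic, and its kernel is $\Gamma(M)\subseteq\R$. We use the classification of Connes, Krieger and Haagerup, \cite{C}, \cite{Kr}, \cite{H}, in the following form: two infinite injective factors with separable preduals, neither of type $I$, are isomorphic if and only if their flows of weights are conjugate. See \cite{Ta} for all of this.

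A family $N_x$ of von Neumann algebras on a separable Hilbert space, indexed by a standard Borel space, is a \emph{Borel field} when it is generated by a sequence of weakly Borel operator functions. Equivalently, $x\mapsto N_x$ is Borel for the Effros structure. There are then Borel functions $a_i$ such that $\{a_i(x)\}$ is strong* dense in the unit ball of $N_x$, and the centres form a Borel field. The factors, the type $I$ factors, the finite factors and the injective factors are Borel subsets of the Effros space. See \cite{E}, \cite{N} and \cite{HW}.

\begin{defn}
Let $h>0$. An \emph{admissible family} consists of a non-empty standard Borel space $X$, a Borel function $b:X\to[h,\infty)$, and a Borel field $(M_x)_{x\in X}$ of infinite injective factors, none of type $I$. It is \emph{periodic} when $2\pi/b(x)\in T(M_x)$ for all $x$; that is, when the modular group of $M_x$ is inner at time $2\pi/b(x)$.
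\end{defn}

When we deal with a periodic family we set $H=\Lambda=\Z$. Otherwise we set $H=\R$ and $\Lambda=\Z+\sqrt2\,\Z$. In both cases $\Lambda$ is a countable dense subgroup of $H$.

\section{The flow of weights}\label{flow}

Let $\psi$ be a strictly positive harmonic vector on a graph with vertex set $V$, and set $p(e)=e^{-\beta F(e)}\psi_{r(e)}/\psi_{s(e)}$. Let $\mathcal H(\psi)$ be the space of $g\in L^\infty(V\times\R)$ with
$$
g(v,y)=\sum_{s(e)=v}p(e)\,g(r(e),y+F(e)).
$$
An \emph{isomorphism} between spaces of this kind, or between one of them and an abelian von Neumann algebra with a flow, means a unital order isomorphism which intertwines the flows. Between abelian von Neumann algebras such a map is a $*$-isomorphism.

\begin{lemma}\label{poisson}
If $m$ is the measure corresponding to $\psi$, then $\mathcal I(m)\simeq\mathcal H(\psi)$.
\end{lemma}

\begin{proof}
On $Z(v)$ the measure $\psi_v^{-1}m$ is the Markov measure with transition probabilities $p(e)$. For $f\in\mathcal I(m)$ set $g(v,y)=\psi_v^{-1}\int_{Z(v)}f(z,y)\,dm(z)$. Then $g\in\mathcal H(\psi)$, and the conditional expectation of $f(\cdot,y)$ given the first $n$ edges is
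\begin{equation}\label{mart}
g\big(r(z_n),\,y+F(z_1\cdots z_n)\big).
\end{equation}
Conversely, for any $g\in\mathcal H(\psi)$ and almost every $y$, the sequence \eqref{mart} is a bounded martingale. Its limit defines an element of $\mathcal I(m)$. By martingale convergence the two maps are inverse to each other. Both are unital, positive and equivariant.
\end{proof}

\begin{thm}\label{fow}
Let $\varphi$ be an extremal $\beta$-KMS weight for $\alpha^F$ on $C^*(G)$, with measure $m$. Then $M(\varphi)$ is an infinite injective factor, and it is of type $I_\infty$ if and only if $m$ is atomic. Its flow of weights is $t\mapsto\tau_{t/\beta}$ on $\mathcal I(m)$. In particular, if $m$ is not atomic and $\psi_v=m(Z(v))$, then $M(\varphi)$ is the unique infinite injective factor with separable predual, not of type $I$, whose flow of weights is $t\mapsto\tau_{t/\beta}$ on $\mathcal H(\psi)$.
\end{thm}

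\begin{proof}
The factor is infinite and injective because $C^*(G)$ is simple, purely infinite and nuclear. Since the eventually periodic paths are negligible, $M(\varphi)$ is the von Neumann algebra of tail equivalence on $(\Omega_G,m)$; see \cite{FM} and Section 3 of \cite{Th3}. It is therefore of type $I$ exactly when $m$ is atomic.

The modular group is $\sigma_t=\alpha^F_{-\beta t}$. So the core is generated by $M(\varphi)$ and unitaries $e^{it\beta y}$, where the self-adjoint operator $y$ commutes with $L^\infty(m)$ and satisfies $yS_e=S_e(y-F(e))$. The dual action is $\theta_t(y)=y-t/\beta$. The core is the algebra of the skew product relation on $\Omega_G\times\R$, and $L^\infty(\Omega_G\times\R)$ is maximal abelian in it; see \cite{FM} and Section XIII.2 of \cite{Ta}. A function $f$ in this subalgebra commutes with $S_e$ if and only if $f(ez,y-F(e))=f(z,y)$. Hence the centre is $\mathcal I(m)$, and $\theta_t=\tau_{t/\beta}$ on it.

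A non-atomic $m$ is concentrated on $P(G)$, because $\Omega_G\setminus P(G)$ is countable. The last statement follows from Lemma \ref{poisson} and the classification.
\end{proof}

\begin{remark}
Suppose that $m$ is conservative. Stopping \eqref{mart} at the first visit to $v$ shows that $g\in\mathcal H(\psi)$ is determined by $g(v,\cdot)$, and that $g(v,y)=\sum_\nu e^{-\beta F(\nu)}g(v,y+F(\nu))$, summed over the first-return loops. By the Choquet--Deny theorem, $g(v,\cdot)$ is invariant under the closed group $C$ generated by the numbers $F(\nu)$. Every bounded $C$-invariant function $g_0$ occurs: take $g(w,y)=g_0(y-F(\mu))$, where $\mu$ is a path from $v$ to $w$. So $\Gamma(M(\varphi))=\beta C$, which is Theorem 3.2 of \cite{Th1}.
\end{remark}

\section{Walks with a prescribed boundary}\label{walks}

For a matrix $Q$ of finite measures on $\R$, set $\|Q\|=\max_v\sum_w\|Q(v,w)\|$. A \emph{walk} is a sequence $W=(W_n)_{n\ge1}$ of $k_{n-1}\times k_n$ matrices of positive measures, with $k_0=1$, in which each row has total mass $1$. Its \emph{boundary} $\partial W$ is the space of uniformly bounded sequences $f_n\in L^\infty(\R)^{k_n}$ with $f_{n-1}=W_nf_n$, where
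$$
(W_nf_n)(v,y)=\sum_w\int f_n(w,y+t)\,dW_n(v,w)(t).
$$
It carries the flow $\tau$.

\begin{lemma}\label{perturb}
The isomorphism class of $\partial W$ is not changed by any of the following operations.
\begin{enumerate}
\item[a)] Altering finitely many of the matrices and their sizes.
\item[b)] Translating, for each $n$, all entries of $W_n$ by one number $t_n$.
\item[c)] Passing to a walk $W'$ of the same sizes with $\sum_n\|W_n-W'_n\|<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a), note that an element of $\partial W$ is determined by any of its tails, and that every tail extends. For b), replace $f_n$ by $\tau_{t_1+\dots+t_n}f_n$. For c), let $f\in\partial W$. The limit $f'_n=\lim_jW'_{n+1}\cdots W'_jf_j$ exists in norm and defines $f'\in\partial W'$ with $\|f_n'-f_n\|\to0$. The map $f\mapsto f'$ is unital, positive and equivariant, and the same formula with the two walks interchanged gives its inverse.
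\end{proof}

A $k\times l$ matrix is \emph{flat} when each entry is a finitely supported positive measure on $\Lambda$ with rational point masses and total mass $1/l$. There are only countably many flat matrices. We let $Q$ act on row vectors $\xi\in L^1(H)^k$ by $(\xi Q)_w=\sum_v\xi_v*Q(v,w)$, and we set $\|\xi\|=\sum_v\|\xi_v\|_1$. When $\tau$ is an action of $H$ on a von Neumann algebra $\mathcal A$ and $\omega\in\mathcal A_*$, we write $\tau_t\omega=\omega\circ\tau_{-t}$ and $\mu*\omega=\int\tau_t\omega\,d\mu(t)$.

\begin{lemma}\label{local}
Let $H$ act ergodically on an abelian von Neumann algebra $\mathcal A$ with separable predual, and let $(\rho_i)$ be norm dense in its normal states. Let $\omega_1,\dots,\omega_k$ be normal states, $\Xi\subseteq L^1(H)^k$ a finite set and $\epsilon>0$. Then there are a flat $k\times l$ matrix $Q$ and states $\omega_1',\dots,\omega'_l$ from the sequence $(\rho_i)$ such that
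\begin{equation}\label{approx}
\Big\|\omega_v-\sum_wQ(v,w)*\omega'_w\Big\|<\epsilon
\quad\text{and}\quad
\|\xi Q\|<\Big\|\sum_v\xi_v*\omega_v\Big\|+\epsilon
\end{equation}
for all $v\le k$ and all $\xi\in\Xi$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $3\delta<\epsilon$ and $(1+2\|\xi\|)\delta<\epsilon$ for $\xi\in\Xi$. Let $\lambda$ be the uniform probability density on $H\cap[-R,R]$. Define an isometry $\iota:\mathcal A_*\to L^1(H,\mathcal A_*)$ by $\iota\omega(t)=\lambda(t)\tau_{-t}\omega$. The contraction $\pi(g)=\int\tau_tg(t)\,dt$ is a left inverse of $\iota$. Write $\star$ for ordinary convolution in the variable $t$. For $\xi\in L^1(H)$ we have
$$
\|\xi\star\iota\omega-\iota(\xi*\omega)\|\le\|\omega\|\int|\xi(t)|\,\|\lambda(\cdot-t)-\lambda\|_1\,dt,
$$
which tends to $0$ as $R\to\infty$. By ergodicity and the Hahn--Banach theorem, the functionals $\tau_t\rho-\rho$ span a dense subspace of $\{\rho\in\mathcal A_*:\rho(1)=0\}$. Hence also $\|\lambda*(\omega_v-\omega_1)\|\to0$. Fix $R$ so large that, for all $\xi\in\Xi$ and all $v$,
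\begin{equation}\label{folner}
\Big\|\sum_v\xi_v\star\iota\omega_v\Big\|<\Big\|\sum_v\xi_v*\omega_v\Big\|+\delta,
\qquad\|\lambda*(\omega_v-\omega_1)\|<\delta.
\end{equation}

Identify $\mathcal A_*$ with $L^1(Y)$ for a probability space $Y$. For a finite partition $(Y_j)$ into sets of positive measure, let $\eta_j$ be the normalised indicator function of $Y_j$, and let $\mathbb E\rho=\sum_j\rho(1_{Y_j})\eta_j$ be the conditional expectation. By martingale convergence and dominated convergence we can choose the partition so that $\|\mathbb E\iota\omega_v-\iota\omega_v\|<\delta$ for all $v$. Let $Q_0(v,j)$ be the measure on $H$ with density $t\mapsto\iota\omega_v(t)(1_{Y_j})$. Then $\mathbb E\iota\omega_v=\sum_jQ_0(v,j)\otimes\eta_j$. Applying $\pi$ gives
$$
\Big\|\omega_v-\sum_jQ_0(v,j)*\eta_j\Big\|<\delta .
$$
The $\eta_j$ have disjoint supports, so \eqref{folner} gives
$$
\|\xi Q_0\|=\Big\|\mathbb E\sum_v\xi_v\star\iota\omega_v\Big\|<\Big\|\sum_v\xi_v*\omega_v\Big\|+\delta .
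$$

The mass of $Q_0(v,j)$ is $(\lambda*\omega_v)(1_{Y_j})$. By \eqref{folner} the vector of masses in any row is within $\delta$ in $\ell^1$ of that in the first row. Choose positive integers $l_j$, with sum $l$, such that the latter vector is within $\delta$ of $(l_j/l)_j$. Rescale each $Q_0(v,j)$ to have mass $l_j/l$, using a point mass if it is zero. This changes $Q_0$ by less than $2\delta$ in norm, so \eqref{approx} holds for the new matrix and the states $\eta_j$.

Next replace the $j$'th column by $l_j$ copies of itself divided by $l_j$, and attach the state $\eta_j$ to each copy. This does not change the left hand sides in \eqref{approx}, and now all entries have mass $1/l$. Finally, the left hand sides are continuous in the entries for the weak topology of positive measures, and continuous in the states for the norm. We can therefore approximate the matrix by a flat one and the states by members of $(\rho_i)$.
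\end{proof}

The next lemma makes the flow of weights a Borel function of the factor; compare \cite{Su}.

\begin{lemma}\label{borel}
Let $(X,b,M_x)$ be an admissible family. There are a Borel field $\mathcal A_x$ of abelian von Neumann algebras on a Hilbert space $\mathcal K$ and a strongly continuous unitary group $U$ on $\mathcal K$ such that $\tau^x_t=\Ad U_{b(x)t}$, $t\in H$, is an ergodic action on $\mathcal A_x$ with the following property. The rescaled flow of weights $t\mapsto\theta_{b(x)t}$ of $M_x$ is $\tau^x$ when $H=\R$, and it is the flow induced from $\tau^x$ when $H=\Z$.
\end{lemma}

\begin{proof}
Restrict a fixed faithful normal state to all the $M_x$, and apply the Gram--Schmidt process to the GNS constructions. In this way we may assume that the $M_x$ have a common cyclic and separating vector $\zeta$. The graph of the Tomita operator is the closed span of the vectors $(a_i(x)\zeta,a_i(x)^*\zeta)$, the second coordinate taken in the conjugate space. The projection onto this graph is therefore Borel in $x$. Its upper left corner is $(1+\Delta_x)^{-1}$, so $\Delta_x^{it}$ is Borel in $x$.

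The core is generated by $M_x\otimes1$ and the unitaries $L^x_t=\Delta_x^{it}\otimes\lambda_t$, $t\in\mathbb Q$, where $\lambda$ is the regular representation of $\R$. The dual action is implemented by a unitary group $U$ on the second tensor factor which does not depend on $x$. So the centres $\mathcal C_x$ of the cores form a Borel field. When $H=\R$ we take $\mathcal A_x=\mathcal C_x$.

Let $H=\Z$, and write $\tau^x_t=\Ad U_{b(x)t}$ for all real $t$. If the unitary $w\in M_x$ implements the modular automorphism at time $2\pi/b(x)$, then $u=(w^*\otimes1)L^x_{2\pi/b(x)}$ is a unitary in $\mathcal C_x$ with $\tau^x_t(u)=e^{-2\pi it}u$. By ergodicity such a unitary is unique up to a scalar. Let $u_x$ be the one whose first non-zero matrix coefficient, in a fixed basis, is positive. The map $x\mapsto u_x$ has a Borel graph and is therefore Borel, \cite[14.12]{Ke}.

By the imprimitivity theorem, $(\mathcal C_x,\tau^x)$ is induced from an ergodic $\Z$-action. That is, it is the flow under the constant function $1$, and the height function $\chi_x$, $0\le\chi_x<1$, is given by $u_x=e^{2\pi i\chi_x}$. Let $\mathcal A_x\subseteq\mathcal C_x$ be the algebra of functions that do not depend on the height. Then $(\mathcal A_x,\tau_1^x)$ is the base transformation. Averaging over the height is the normal conditional expectation
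$$
a\mapsto\int_{-1}^1\tau^x_t(a)\,1_{[t,t+1)}(\chi_x)\,dt
$$
of $\mathcal C_x$ onto $\mathcal A_x$. It takes Borel operator functions to Borel operator functions, so $\mathcal A_x$ is a Borel field.
\end{proof}

\begin{prop}\label{flat}
Let $(X,b,M_x)$ be an admissible family. There are walks $W^x$ of flat matrices such that $x\mapsto W_n^x$ is Borel for each $n$, and such that $t\mapsto\tau_{t/b(x)}$ on $\partial W^x$ is the flow of weights of $M_x$ for every $x\in X$.
\end{prop}

\begin{proof}
Take $\mathcal A_x$ from Lemma \ref{borel}, and let $\rho_i(x)$ be the restrictions to $\mathcal A_x$ of a dense sequence of normal states on $B(\mathcal K)$. For finite measures $\mu_1,\dots,\mu_j$ on $H$ the function
\begin{equation}\label{norm}
x\mapsto\Big\|\sum_{i\le j}\mu_i*\rho_i(x)\Big\|
\end{equation}
is Borel, since the norm is a supremum over a Borel dense sequence in the unit ball of $\mathcal A_x$. Fix a dense sequence in each $L^1(H)^k$.

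We drop $x$ from the notation and construct $W_n$ and states $\omega^n_1,\dots,\omega^n_{k_n}$ recursively, starting with $\omega_1^0=\rho_1$. At step $n$, let $\Xi_n$ consist of the vectors $\xi W_{j+1}\cdots W_{n-1}$, where $0\le j<n$ and $\xi$ is among the first $n$ terms of the dense sequence in $L^1(H)^{k_j}$. Apply Lemma \ref{local} to the states
$$
\omega_1^{n-1},\dots,\omega^{n-1}_{k_{n-1}},\ \rho_1,\dots,\rho_n,
$$
to $\Xi_n$ padded with zeros, and to $\epsilon=2^{-n}$. There are countably many candidates for the matrix and for the indices of the new states. We take the first one, in a fixed enumeration, that satisfies \eqref{approx}. Let $W_n$ consist of the first $k_{n-1}$ rows of this matrix, and let $\omega^n_w$ be the new states. Since the functions \eqref{norm} are Borel, induction shows that all these choices are Borel in $x$.

Define contractions $\Phi_n:L^1(H)^{k_n}\to\mathcal A_*$ by $\Phi_n(\xi)=\sum_w\xi_w*\omega^n_w$. The first inequality in \eqref{approx} gives $\|\Phi_n(\xi W_n)-\Phi_{n-1}(\xi)\|\le2^{-n}\|\xi\|$. Let $\mathcal L$ be the inductive limit of the Banach spaces $L^1(H)^{k_n}$ under the maps $\xi\mapsto\xi W_n$. We obtain an equivariant contraction $\Phi:\mathcal L\to\mathcal A_*$ by setting
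$$
\Phi(\xi)=\lim_n\Phi_n(\xi W_{j+1}\cdots W_n),\qquad\xi\in L^1(H)^{k_j}.
$$
For $\xi$ in the dense sequence, the second inequality in \eqref{approx} gives $\lim_n\|\xi W_{j+1}\cdots W_n\|\le\|\Phi(\xi)\|$. So $\Phi$ is an isometry.

Let $g\in L^1(H)$ be a probability density and let $i\le n$. The row belonging to $\rho_i$ at step $n$, convolved with $g$, is a vector $\xi$ of norm $1$ with $\|\Phi_n(\xi)-g*\rho_i\|\le2^{-n}$. Then $\|\Phi(\xi)-g*\rho_i\|\le2^{1-n}$. The functionals $g*\rho_i$ span a dense subspace, so $\Phi$ is onto.

The dual of $\mathcal L$ is the space of bounded sequences $f_n\in L^\infty(H)^{k_n}$ with $f_{n-1}=W_nf_n$. The adjoint $\Phi^*$ is a unital equivariant isometry of $\mathcal A$ onto this space, and hence an order isomorphism. When $H=\R$ this finishes the proof. When $H=\Z$, restriction of $f\in\partial W$ to the cosets $y+\Z$ identifies $\partial W$ with the flow induced from $\mathcal L^*$, and Lemma \ref{borel} applies.
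\end{proof}

\section{The KMS weights from diagrams}\label{diagrams}

A \emph{diagram} is a graph $B$ with vertices $o=v_0,v_1,v_2,\dots$ such that each edge goes from a lower to a higher index, and such that each $v_j$ with $j\ge1$ receives a finite, non-zero number of edges. It comes with a potential $F_0$ taking values in $\Lambda$. Infinite emitters and negative values of $F_0$ are allowed. Each vertex is reached from $o$ by a finite, non-zero number of paths.

\begin{prop}\label{embed}
Let $(B,F_0)$ be a diagram and $h>0$. There is a strongly connected graph $G$ in which every vertex emits and receives at most two edges, and a potential $F$ with values in $\{1,\sqrt2\}$, equal to $1$ when $\Lambda=\Z$, with the following property. For each $\beta\ge h$ the rays of ergodic $\beta$-conformal measures on $\Omega_G$ are
\begin{enumerate}
\item[1)] one ray of atomic measures for each infinite emitter of $B$, and
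\item[2)] one ray for each ray of ergodic $\beta$-conformal measures on $P(B)$.
\end{enumerate}
In case 2) the corresponding measures have isomorphic flows $\mathcal I(\cdot)$, and one is atomic if and only if the other is.
\end{prop}

\begin{proof}
Let $B'$ be $B$ with one new edge $g_j$ from $v_j$ to $o$ for each $j\ge1$. Number the edges of $B'$ by an injective function $n(e)\ge1$. We want a potential $F'$ on $B'$ such that
\begin{equation}\label{long}
F'(e)=p(e)+q(e)\sqrt2,\qquad p(e),q(e)\in\Z,\quad p(e)>2n(e),\quad q(e)\ge0,
\end{equation}
with $q=0$ when $\Lambda=\Z$. On $B$ we take $F'(e)=F_0(e)+\ell(r(e))-\ell(s(e))$. Here $\ell(o)=0$, and $\ell(v_1),\ell(v_2),\dots$ are chosen in turn as large integer multiples of $1+\sqrt2$, or of $1$ when $\Lambda=\Z$. This gives \eqref{long}, because $v_j$ receives only finitely many edges and all of them come from earlier vertices. We then let $F'(g_j)>2n(g_j)$ be an integer so large that
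$$
\sum_\mu e^{-hF'(\mu g_j)}\le2^{-j-1},
$$
where $\mu$ runs over the paths in $B$ from $o$ to $v_j$. Let $f(\beta)$ be the sum of $e^{-\beta F'(\nu)}$ over the first-return loops $\nu$ at $o$. Then $f(\beta)\le\frac12$ for $\beta\ge h$.

To get $G$, replace each vertex $v$ of $B'$ by a directed line of vertices $(v,i)$, with edges $(v,i)\to(v,i+1)$ of potential $1$. The index runs over the integers with
$$
-\sup\{n(e):r(e)=v\}\le i\le\sup\{n(e):s(e)=v\}.
$$
Replace each edge $e$ by a path through new vertices from $(s(e),n(e))$ to $(r(e),-n(e))$, consisting of $p(e)-2n(e)$ edges of potential $1$ and $q(e)$ edges of potential $\sqrt2$. Then $e$ corresponds to a path $\hat e$ from $(s(e),0)$ to $(r(e),0)$ with $F(\hat e)=F'(e)$. Every vertex of $G$ lies on some $\hat e$, so $G$ is strongly connected. The bound on the degrees holds because $n$ is injective.

Set $\bar o=(o,0)$, and let $Y\subseteq Z(\bar o)$ be the set of paths that never return to $\bar o$. Let $m$ be $\beta$-conformal on $\Omega_G$. The paths from $\bar o$ with at least $N$ returns have measure $f(\beta)^Nm(Z(\bar o))$, which tends to $0$. So $m$ is concentrated on the saturation of $Y$. Conversely, the extension (R) of a finite conformal measure $m_0$ on $Y$ gives $Z(\bar o)$ the finite mass $m_0(Y)/(1-f(\beta))$. It is then finite on every $Z(w)$, since $w$ can be reached from $\bar o$. Thus the $\beta$-conformal measures on $\Omega_G$ correspond to the non-zero finite conformal measures on $Y$.

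The set $Y$ is a disjoint union of subsets that are invariant in $Y$. For each infinite emitter $v$ of $B$ there is one finite tail equivalence class, consisting of the paths that end by following the line $(v,0),(v,1),\dots$ forever. It carries exactly one ray of conformal measures, and this gives 1). The rest of $Y$ consists of the paths $\hat e_1\hat e_2\cdots$, where $e_1e_2\cdots$ is a path in $B$ starting at $o$. This identification preserves tail equivalence. It also preserves the cocycle $c$, since $\ell$ cancels. A second application of (R), now in $B$, gives 2).
\end{proof}

A \emph{Bratteli diagram} will here be a diagram with levels $\{1,\dots,k_n\}$, $n\ge0$, where $k_0=1$ and the edges go from level $n-1$ to level $n$. For a given $\beta$ we describe these edges by the matrix of measures
\begin{equation}\label{An}
A_n(v,w)=\sum_{s(e)=v,\ r(e)=w}e^{-\beta F_0(e)}\,\delta_{F_0(e)} .
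\end{equation}
We write $\psi_n$ for the restriction of a harmonic vector to level $n$, and $\bar\psi_n$ for the average of its entries. The notation $a\in a'e^{\pm\epsilon}$ means that $a'e^{-\epsilon}\le a\le a'e^\epsilon$.

\begin{lemma}\label{bratteli}
Assume that there are numbers $K_n>0$ and $\epsilon_n\ge0$, with $\sum_n\epsilon_n<\infty$, such that
$$
A_n(v,w)(\R)\in K_nk_n^{-1}e^{\pm\epsilon_n}\qquad\text{for all }n,v,w.
$$
Then there is exactly one ray of $\beta$-conformal measures $m$ on $P(B)$. If $W$ is a walk with $\sum_n\|K_n^{-1}A_n-W_n\|<\infty$, then $\mathcal I(m)\simeq\partial W$. If every edge has a parallel edge with the same potential, then $m$ is not atomic.
\end{lemma}

\begin{proof}
Set $\Pi_n=K_1\cdots K_n$. Give all vertices of level $N$ the value $\Pi_N^{-1}$, and solve the harmonic equations back to level $0$. The values at level $n$ lie in $\Pi_n^{-1}e^{\pm\sum_j\epsilon_j}$, so a limit point as $N\to\infty$ is a harmonic vector.

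Any harmonic vector satisfies $\psi_{n-1}(v)\in K_n\bar\psi_ne^{\pm\epsilon_n}$. Hence it is strictly positive, and
\begin{equation}\label{ratio}
\Pi_{n-1}\bar\psi_{n-1}\in\Pi_n\bar\psi_ne^{\pm\epsilon_n},\qquad\psi_n(w)\in\bar\psi_ne^{\pm2\epsilon_{n+1}}.
\end{equation}
So $\Pi_n\psi_n(w)$ converges, uniformly in $w$, to a positive number. If $\psi$ and $\psi'$ have the same limit, then $\psi'_n/\psi_n\to1$ uniformly. The values of $\psi'/\psi$ at one level are convex combinations of its values at any later level, so $\psi'=\psi$. This proves uniqueness.

By Lemma \ref{poisson}, $\mathcal I(m)$ is the boundary of the walk with entries $A_n(v,w)\psi_n(w)/\psi_{n-1}(v)$. Since $\psi_n(w)/\psi_{n-1}(v)\in K_n^{-1}e^{\pm(\epsilon_n+2\epsilon_{n+1})}$, Lemma \ref{perturb} c) shows that this boundary is $\partial W$. Under the last hypothesis all transition probabilities $p(e)$ are at most $\frac12$, so there are no atoms.
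\end{proof}

\section{The range of the factors}

\begin{thm}\label{main}
Let $h>0$ and let $(X,b,M_x)$ be an admissible family. There is a strongly connected graph $G$ in which every vertex emits and receives at most two edges, and a potential $F$ with values in $\{1,\sqrt2\}$, such that for every $\beta\ge h$ the rays of extremal $\beta$-KMS weights for $\alpha^F$ are
\begin{enumerate}
\item[1)] one ray for each $x\in X$ with $b(x)=\beta$, whose factor is isomorphic to $M_x$, and
\item[2)] a non-empty countable set of rays of type $I_\infty$.
\end{enumerate}
If the family is periodic, $\alpha^F$ can be taken to be the gauge action.

Conversely, for any $G$ and $F$, the rays of extremal $\beta$-KMS weights with $\beta\ge h$ that are not of type $I$, if there are any, form an admissible family. It is periodic when $F=1$.
\end{thm}

\begin{proof}
We begin with the converse. The pairs $(\beta,\omega)$, where $\beta\geq h$ and $\omega$ is a $\beta$-KMS state on $P_vC^*(G)P_v$, form a closed subset of the product of $\R$ and the state space, \cite[5.3.25]{BR}. By the Gram--Schmidt process their GNS von Neumann algebras form a Borel field. The extremal KMS states are the factorial ones, \cite[5.3.30]{BR}, so the extremal ones not of type $I$ form a Borel set. The factors are infinite and injective by Theorem \ref{fow}. When $F=1$ the modular group is trivial at time $2\pi/\beta$.

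Now let $(X,b,M_x)$ be given. We build a diagram which contains one Bratteli diagram for each $x$, together with edges that destroy its conformal measures unless $\beta=b(x)$.

\emph{The tree.} Take the walks $W^x$ from Proposition \ref{flat}, with sizes $k_n$. Let $a_n$ be the least positive integer such that all entries of $W_n^x$ are supported in $[-a_n,a_n]$, and set
$$
R_n=a_1+\dots+a_n+n .
$$
Choose rational numbers $b_n(x)$, Borel in $x$, with $|b_n(x)-b(x)|\le2^{-n}R_n^{-1}$. The maps $d_n(x)=(W^x_n,b_n(x))$ are Borel and take countably many values. By \cite[13.1--13.5 and 7.8]{Ke} we can identify $X$, as a Borel space, with a closed subset of $\mathbb N^{\mathbb N}$ on which all $d_n$ are continuous. Then $x\mapsto(x_n,d_n(x))_{n\ge1}$ is a bijection from $X$ onto a closed subset of a product of countable discrete sets. Let $\mathcal T$ be the countable tree of initial segments of these sequences. Its infinite branches are exactly the points of $X$. A node of depth $n$ determines $W_j,k_j,a_j,R_j$ and $b_j$ for $j\le n$.

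\emph{The diagram.} To each node $\gamma$ of depth $n$ we attach a set $V_\gamma=\{1,\dots,k_n\}$ of vertices. The root gives the vertex $o$. For $n\ge1$ we also attach a number $K_n=K_\gamma>0$, and we write $\Pi_n=K_1\cdots K_n$ for the product along the branch up to $\gamma$. Two kinds of edges end in a vertex $w\in V_\gamma$.
\begin{itemize}
\item \emph{Direct edges.} For each vertex $v$ of the parent of $\gamma$ and each $t$ in the support of $W_n(v,w)$, there are
$$
\big\lceil K_ne^{b_nt}\,W_n(v,w)(\{t\})\big\rceil
$$
edges from $v$ to $w$ with potential $t$.
\item \emph{Side edges.} For each of the two signs there are
$$
\big\lceil n^{-2}k_n^{-1}\Pi_ne^{\pm b_nR_n}\big\rceil
$$
edges from $o$ to $w$ with potential $\pm R_n$.
\end{itemize}
We choose $K_\gamma$, after the numbers of its ancestors, so large that all the numbers being rounded up are at least $2^n$. Rounding then changes them by a factor between $1$ and $e^{2^{-n}}$. Enumerating the nodes so that parents precede their children, we see that this is a diagram $B$. The vertex $o$ is an infinite emitter.

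\emph{The conformal measures.} Let $B_x$ be the Bratteli diagram formed by the direct edges along the branch $x$. Every infinite path in $B$ determines a branch. The resulting map $P(B)\to X$ is Borel and constant on tail equivalence classes, and its fibre over $x$ is the saturation of $P(B_x)$. An ergodic conformal measure on $P(B)$ is concentrated on one fibre. By (R), such measures correspond to the ergodic conformal measures on the spaces $P(B_x)$ whose extension is finite on $Z(o)$.

Fix $x$, write $b=b(x)$, and let $\psi$ be a harmonic vector on $B_x$ for some $\beta$. A path from $o$ in the fibre over $x$ either lies in $B_x$, or it consists of one side edge followed by a path in $B_x$. So the extension gives $Z(o)$ the mass $\psi_o+\sum_{n\ge1}\Sigma_n$, where the contribution $\Sigma_n$ of the side edges into level $n$ satisfies
\begin{equation}\label{side}
\Sigma_n\in2n^{-2}\,\Pi_n\bar\psi_n\cosh\big((\beta-b_n)R_n\big)\,e^{\pm1}.
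\end{equation}
Since $|b_n-b|a_n\le2^{-n}$, the matrices \eqref{An} of $B_x$ satisfy
\begin{equation}\label{direct}
A_n(v,w)(\{t\})\in K_nW_n(v,w)(\{t\})\,e^{\pm(|\beta-b|a_n+2^{1-n})}
\end{equation}
for all $t$. As $W_n$ is flat, it follows that $\bar\psi_{n-1}\in K_n\bar\psi_ne^{\pm(|\beta-b|a_n+2^{1-n})}$. Hence $\psi_o>0$ and
\begin{equation}\label{growth}
\Pi_n\bar\psi_n\in\psi_o\,e^{\pm(|\beta-b|(R_n-n)+2)} .
\end{equation}

Suppose that $\beta\ne b$. Since $|b_n-b|R_n\le1$, \eqref{side} and \eqref{growth} give
$$
\Sigma_n\ge e^{-4}\psi_o\,n^{-2}e^{|\beta-b|n}.
$$
The total mass is infinite, so the fibre over $x$ carries no $\beta$-conformal measure.

Suppose that $\beta=b$. Then \eqref{side} and \eqref{growth} give $\Sigma_n=O(n^{-2})$, and the total mass is finite. By \eqref{direct}, Lemma \ref{bratteli} applies to $B_x$ with $\epsilon_n=2^{1-n}$ and the walk $W^x$. So the fibre over $x$ carries exactly one ray of $\beta$-conformal measures. They are ergodic by uniqueness, they are not atomic, and their flow is $\partial W^x$.

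Finally, let $G$ and $F$ be obtained from $B$ by Proposition \ref{embed}. The infinite emitters of $B$ give the rays in 2). The remaining extremal rays at $\beta$ correspond to the points $x$ with $b(x)=\beta$. By Theorem \ref{fow} and Proposition \ref{flat}, the factor of such a ray is infinite, injective, not of type $I$, and has the same flow of weights as $M_x$. It is therefore isomorphic to $M_x$. For a periodic family $\Lambda=\Z$, so $F=1$.
\end{proof}

\begin{cor}\label{universal}
Let $h>0$. There is a strongly connected row-finite graph $G$ such that, for every $\beta\ge h$, the factors of the extremal $\beta$-KMS weights for the gauge action are exactly the infinite injective factors $M$ with separable predual and $2\pi/\beta\in T(M)$. No other factor occurs for the gauge action on any $G$.

There is also such a graph, with a potential taking the values $1$ and $\sqrt2$, for which every infinite injective factor with separable predual occurs at every $\beta\ge h$.
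\end{cor}

\begin{proof}
Let $X_0$ be the standard Borel space of pairs $(\beta,M)$, where $\beta\ge h$ and $M$ is an infinite injective factor, not of type $I$, on a fixed separable Hilbert space. Theorem \ref{main} applied to $X_0$ gives the second statement. For the first, let $X$ be the set of triples $(\beta,M,w)$, where $(\beta,M)\in X_0$ and the unitary $w\in M$ implements the modular automorphism at time $2\pi/\beta$. The modular groups are Borel in $M$ by the proof of Lemma \ref{borel}, so $X$ is a standard Borel space. It indexes a periodic admissible family, and Theorem \ref{main} applies again.
\end{proof}

\begin{example}
Let $\Sigma\subseteq[h,\infty)$ be a non-empty analytic set, and write it as the image of a continuous map $b$ on $\mathbb N^{\mathbb N}$. Let $M_x$ be the Powers factor of type $III_{e^{-b(x)}}$. Theorem \ref{main} gives a graph whose gauge action has an extremal $\beta$-KMS weight of type $III$, for $\beta\geq h$, exactly when $\beta\in\Sigma$. So this set of inverse temperatures need not be a Borel set.
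\end{example}

The weights of type $I$ are exceptional for two reasons. They persist when the temperature is lowered, a phenomenon studied for general flows in \cite{BLT}. Moreover, infinitely many of them may be needed.

\begin{prop}\label{typeI}
For any $G$ and $F$, the number of rays of extremal $\beta$-KMS weights of type $I$ is a non-decreasing function of $\beta>0$. If there are only finitely many extremal rays for each $\beta\ge h$, then the set of $\beta\ge h$ for which one of them is not of type $I$ is an $F_\sigma$ set.
\end{prop}

\begin{proof}
Fix a vertex $v$. The rays of type $I$ correspond to the tail equivalence classes $[z]$ for which
$$
\sum_{z'\in[z]\cap Z(v)}e^{-\beta c(z',z)}<\infty .
$$
Since $\ell^1\subseteq\ell^p$ for $p\ge1$, this condition persists when $\beta$ is increased.

Now let $N(\beta)<\infty$ be the number of extremal rays and $N_I(\beta)$ the number of those of type $I$. The KMS states of the corner form a simplex, so $N(\beta)\ge j$ if and only if there are $j$ linearly independent $\beta$-KMS states. The tuples $(\beta,\omega_1,\dots,\omega_j)$ of an inverse temperature and $j$ KMS states form a $\sigma$-compact metrizable space, and linear independence is an open condition. Hence $\{N\ge j\}$ is $\sigma$-compact. Each set $\{N_I=j\}$ is an interval, so $\{N>N_I\}=\bigcup_j\{N_I=j\}\cap\{N\ge j+1\}$ is an $F_\sigma$ set.
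\end{proof}

If $X$ is the set of irrational numbers in $[h,\infty)$ and $b(x)=x$, the word ``countable'' in Theorem \ref{main} can therefore not be replaced by ``finite''.

\section{Unique KMS weights}\label{unique}

\begin{thm}\label{ae}
Let $(M_\beta)_{\beta\ge h}$ be an admissible family with $X=[h,\infty)$ and $b(\beta)=\beta$, and let $\kappa$ be a $\sigma$-finite Borel measure on $[h,\infty)$. There are $G$ and $F$, with the same bounds on degrees and values as in Theorem \ref{main}, such that $\alpha^F$ has exactly one ray of $\beta$-KMS weights for every $\beta\ge h$, and such that its factor is isomorphic to $M_\beta$ for $\kappa$-almost every $\beta$. If the family is periodic, we can take $F=1$.
\end{thm}

\begin{proof}
We may assume that $\kappa$ is finite. Take the walks $W^\beta$ from Proposition \ref{flat}, with sizes $k_n^\beta$.

We first make the sizes independent of $\beta$. Set $k_0=1$, and choose $k_n$ such that $k_n^\beta$ divides $k_n$ outside a set of measure less than $2^{-n}$. When $k_{n-1}^\beta$ divides $k_{n-1}$ and $k_n^\beta$ divides $k_n$, replace $W_n^\beta$ by the flat $k_{n-1}\times k_n$ matrix with entries
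$$
(k_n^\beta/k_n)\,W_n^\beta\big(v\bmod k_{n-1}^\beta,\ w\bmod k_n^\beta\big).
$$
Otherwise replace it by the matrix with all entries $k_n^{-1}\delta_0$. For almost every $\beta$ the first case holds for all large $n$. An element of the new boundary then depends on $v$ only through $v\bmod k_n^\beta$ for large $n$, so the boundary is unchanged by Lemma \ref{perturb} a).

We now build a Bratteli diagram with sizes $k_n$. Fix $n$ and set $I_n=[h,h+n]$. There are finitely many flat matrices $Q$ and disjoint compact sets $C_Q\subseteq\{\beta\in I_n:W_n^\beta=Q\}$ that cover $I_n$ up to measure $2^{-n}$. Let the entries of these matrices be supported in $[-a,a]$. Choose a rational $d>0$ with $da\le2^{-n}$ which is smaller than the distance between any two of the sets $C_Q$. Choose points $b_j=b_0+jd$, $0\le j\le J$, such that $I_n\subseteq[b_0,b_J]$ and such that none of the points $b_j\pm d/2$ is an atom of $\kappa$. The interval $[b_j-d/2,b_j+d/2]$ meets at most one $C_Q$. Let $Q_j$ be that matrix $Q$, or any of the chosen matrices if there is none. Set
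$$
g_j(\beta)=\frac{e^{-R(\beta-b_j)^2}}{\sum_ie^{-R(\beta-b_i)^2}} .
$$
Let $R\to\infty$. Then $g_j(\beta)\to1$ when $|\beta-b_j|<d/2$. Also $g_j(\beta)\le e^{-3Rd^2/4}$ when $\beta\in I_n$ and $|\beta-b_j|>d$. We can therefore fix $R$, with $2Rd\in\mathbb N$, such that
\begin{equation}\label{far}
\sum_{j:\,|\beta-b_j|>d}g_j(\beta)\,e^{|\beta-b_j|a}\le2^{-n}\qquad\text{for all }\beta\in I_n,
\end{equation}
and such that for all $\beta\in I_n$ outside a set of measure $2^{1-n}$ there is a $j$ with
\begin{equation}\label{good}
|\beta-b_j|<d/2,\qquad g_j(\beta)\ge1-2^{-n},\qquad Q_j=W_n^\beta .
\end{equation}

For all $j,v,w$ and all $t$ in the support of $Q_j(v,w)$, draw
$$
\big\lceil Ke^{-Rb_j^2+b_jt}\,Q_j(v,w)(\{t\})\big\rceil
$$
edges from $v$ at level $n-1$ to $w$ at level $n$, with potential $t-2Rjd\in\Lambda$. Here $K$ is so large that all the numbers being rounded up are at least $2^n$. Completing the square shows that the sum of $e^{-\beta F_0(e)}$ over these edges lies in
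\begin{equation}\label{weight}
K_n(\beta)\,g_j(\beta)\,e^{(b_j-\beta)t}\,Q_j(v,w)(\{t\})\,e^{\pm2^{-n}},
\end{equation}
where $K_n(\beta)=Ke^{R\beta^2-2R\beta b_0}\sum_ie^{-R(\beta-b_i)^2}$ does not depend on $j,v,w$ or $t$.

When $|\beta-b_j|\le d$ we have $e^{(b_j-\beta)t}\in e^{\pm2^{-n}}$. All the $Q_j$ are flat, so \eqref{far} and \eqref{weight} give
$$
A_n(v,w)(\R)=K_n(\beta)k_n^{-1}\big(1+O(2^{-n})\big)\qquad\text{for all }\beta\in I_n,
$$
with an absolute implied constant. These masses are positive for every $\beta$, and every $\beta\ge h$ lies in $I_n$ for large $n$. By Lemma \ref{bratteli} there is thus exactly one ray of $\beta$-conformal measures for every $\beta\ge h$, and they are not atomic.

When \eqref{good} holds, the same estimates show that $K_n(\beta)^{-1}A_n$ is within $O(2^{-n})$ in norm of the translate of $W_n^\beta$ by $-2Rjd$. By the Borel--Cantelli lemma, for almost every $\beta$ this is the case for all large $n$. For such $\beta$ the flow of the conformal measure is $\partial W^\beta$, by Lemmas \ref{bratteli} and \ref{perturb}. The diagram has no infinite emitters, so Proposition \ref{embed} and Theorem \ref{fow} complete the proof.
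\end{proof}

The null set can not be removed, as the next result shows. For the gauge action we have $\tau_{t}$-invariance constraints only along $\Z$, in the sense that $e^{2\pi iy}\in\mathcal I(m)$. Hence $\Gamma(M(\varphi))\subseteq\beta\Z$, and $\beta\in\Gamma(M(\varphi))$ means that $M(\varphi)$ is of type $III_{e^{-\beta}}$.

\begin{thm}\label{Gdelta}
Assume that $\alpha^F$ has exactly one ray of $\beta$-KMS weights on $C^*(G)$ for every $\beta\ge h$, with factor $M_\beta$. Then $\{\beta\ge h:\beta\in\Gamma(M_\beta)\}$ is a $G_\delta$ set.

Conversely, for every $G_\delta$ set $\Sigma\subseteq[h,\infty)$ there is a strongly connected row-finite graph whose gauge action has exactly one ray of $\beta$-KMS weights for every $\beta\ge h$, of type $III_{e^{-\beta}}$ when $\beta\in\Sigma$ and of type $II_\infty$ when $\beta\notin\Sigma$.
\end{thm}

\begin{proof}
Suppose first that $G$ has an infinite emitter. The sum of $e^{-\beta F(\nu)}$ over the first-return loops at this vertex is at most $1$ for $\beta=h$, and so less than $1$ for $\beta>h$. The finite paths ending at the vertex then carry an atomic $\beta$-conformal measure. Thus the set in question is contained in $\{h\}$.

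Let $G$ be row-finite, and let $\psi^\beta$ be the harmonic vector normalised at a fixed vertex. By uniqueness and compactness the KMS state of the corner is continuous in $\beta$. Hence so are $\psi^\beta$ and the transition probabilities $p(e)$. Let $L_\beta$ be the contraction on $L^1(V\times\R)$ whose adjoint is the Markov operator defining $\mathcal H(\psi^\beta)$. Then $\beta\mapsto L_\beta\eta$ is norm continuous for each $\eta$, and $\mathcal H(\psi^\beta)$ is the annihilator of the range of $1-L_\beta$. By Theorem \ref{fow}, $\beta\in\Gamma(M_\beta)$ if and only if $\tau_1$ acts trivially on $\mathcal H(\psi^\beta)$. By the Hahn--Banach theorem this means that
$$
\inf_\eta\|\xi-\tau_1\xi-\eta+L_\beta\eta\|_1=0
$$
for all $\xi$ in a countable dense set. Each infimum is upper semi-continuous in $\beta$, so the condition defines a $G_\delta$ set.

For the converse, write $\Sigma\cup\{0\}=\bigcap_iU_i$ with $U_i\subseteq\R$ open and decreasing. Cover each $U_i$ by compact intervals $J'$, each contained in an open interval $J\subseteq U_i$, in such a way that every point lies in only finitely many of the intervals $J$. Enumerate all these pairs, for all $i$, as $(J'_n,J_n)$. A point of $\Sigma$ lies in infinitely many $J'_n$, while a point of $[h,\infty)\setminus\Sigma$ lies in only finitely many $J_n$.

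We use a Bratteli diagram with one vertex at each level. At level $n$, choose $p<q$ with $J_n'\subseteq(p,q)$ and $[p,q]\subseteq J_n$. Draw $K$ edges with potential $0$, $K$ edges with potential $1$, $\lceil Ke^{Rp}\rceil$ edges with potential $R$, and $\lceil Ke^{-Rq}\rceil$ edges with potential $-R$. For $K$ large compared to the integer $R$, all these numbers are at least $2$, and the four weights in $K^{-1}A_n$ are $1$, $e^{-\beta}$ and, up to a factor $2$, $e^{R(p-\beta)}$ and $e^{R(\beta-q)}$. Let $W_n$ be $A_n$ normalised to a probability measure. If $R$ is large enough, then for $\beta\ge h$ the measure $W_n$ is within $2^{-n}$ of
$$
\rho=(\delta_0+e^{-\beta}\delta_1)/(1+e^{-\beta})
$$
when $\beta\in J_n'$, and within $2^{-n}$ of a point mass when $\beta\notin J_n$.

By Lemma \ref{bratteli} the $\beta$-conformal measure is unique up to scalars, it is not atomic, and its flow is $\partial W$. If $\beta\notin\Sigma$, Lemma \ref{perturb} shows that $\partial W\simeq L^\infty(\R)$, which gives type $II_\infty$. If $\beta\in\Sigma$, the same lemma lets us assume that $W_n=\rho$ for infinitely many $n$. Since convolutions commute and $\|\rho^{*j}*(\delta_1-\delta_0)\|\to0$, the map $\tau_1$ acts trivially on $\partial W$. So $\partial W\simeq L^\infty(\R/\Z)$, which gives type $III_{e^{-\beta}}$. Proposition \ref{embed} with $\Lambda=\Z$ provides the graph.
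\end{proof}

\begin{example}
Let $M_\beta$ be the injective factor of type $III_{e^{-\beta}}$ when $\beta\geq h$ is rational, and of type $II_\infty$ when it is irrational. This is a periodic admissible family. By Theorem \ref{main} it is realised by a gauge action at every $\beta\geq h$, alongside weights of type $I_\infty$. By Theorem \ref{ae} it is realised by a gauge action with unique KMS weights at all rational and Lebesgue almost all irrational $\beta\geq h$. But the rational numbers in $[h,\infty)$ do not form a $G_\delta$ set. So by Theorem \ref{Gdelta}, no generalized gauge action on a strongly connected graph realises the family at every $\beta\geq h$ with unique KMS weights.
\end{example}

\begin{thebibliography}{WWWW}

\bibitem[AEG]{AEG} S. Adams, G.A. Elliott and T. Giordano, {\em Amenable actions of groups}, Trans. Amer. Math. Soc. {\bf 344} (1994), 803--822.

\bibitem[BEK]{BEK} O. Bratteli, G.A. Elliott and A. Kishimoto, {\em The temperature state space of a $C^*$-dynamical system I}, Yokohama Math. J. {\bf 28} (1980), 125--167.

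\bibitem[BR]{BR} O. Bratteli and D.W. Robinson, {\em Operator Algebras and Quantum Statistical Mechanics II}, Springer, 1981.

\bibitem[BLT]{BLT} C. Bruce, M. Laca and T. Takeishi, {\em Partition functions as $C^*$-dynamical invariants and actions of congruence monoids}, arXiv:1911.00793.

\bibitem[C]{C} A. Connes, {\em Classification of injective factors}, Ann. of Math. {\bf 104} (1976), 73--115.

\bibitem[CW]{CW} A. Connes and E.J. Woods, {\em Hyperfinite von Neumann algebras and Poisson boundaries of time dependent random walks}, Pacific J. Math. {\bf 137} (1989), 225--243.

\bibitem[DT]{DT} D. Drinen and M. Tomforde, {\em The $C^*$-algebras of arbitrary graphs}, Rocky Mountain J. Math. {\bf 35} (2005), 105--135.

\bibitem[E]{E} E.G. Effros, {\em The Borel space of von Neumann algebras on a separable Hilbert space}, Pacific J. Math. {\bf 15} (1965), 1153--1164.

\bibitem[EFW]{EFW} M. Enomoto, M. Fujii and Y. Watatani, {\em KMS states for gauge action on $O_A$}, Math. Japon. {\bf 29} (1984), 607--619.

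\bibitem[FM]{FM} J. Feldman and C.C. Moore, {\em Ergodic equivalence relations, cohomology, and von Neumann algebras I, II}, Trans. Amer. Math. Soc. {\bf 234} (1977), 289--359.

\bibitem[H]{H} U. Haagerup, {\em Connes' bicentralizer problem and uniqueness of the injective factor of type $III_1$}, Acta Math. {\bf 158} (1987), 95--148.

\bibitem[HW]{HW} U. Haagerup and C. Winsl{\o}w, {\em The Effros--Mar\'echal topology in the space of von Neumann algebras II}, J. Funct. Anal. {\bf 171} (2000), 401--431.

\bibitem[I]{I} M. Izumi, {\em The flow of weights and the Cuntz--Pimsner algebras}, arXiv:1608.07121.

\bibitem[Ke]{Ke} A.S. Kechris, {\em Classical Descriptive Set Theory}, Springer, 1995.

\bibitem[Kr]{Kr} W. Krieger, {\em On ergodic flows and the isomorphism of factors}, Math. Ann. {\bf 223} (1976), 19--70.

\bibitem[N]{N} O.A. Nielsen, {\em Direct Integral Theory}, Marcel Dekker, 1980.

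\bibitem[O]{O} R. Okayasu, {\em Type III factors arising from Cuntz--Krieger algebras}, Proc. Amer. Math. Soc. {\bf 131} (2003), 2145--2153.

\bibitem[R]{R} J. Renault, {\em Random walks on Bratteli diagrams}, arXiv:1704.06990.

\bibitem[Su]{Su} C.E. Sutherland, {\em Crossed products, direct integrals and Connes' classification of type III factors}, Math. Scand. {\bf 40} (1977), 209--214.

\bibitem[Ta]{Ta} M. Takesaki, {\em Theory of Operator Algebras II, III}, Springer, 2003.

\bibitem[Th1]{Th1} K. Thomsen, {\em KMS weights on graph $C^*$-algebras II. Factor types and ground states}, arXiv:1412.6762.

\bibitem[Th2]{Th2} K. Thomsen, {\em The factor type of conservative KMS weights on graph $C^*$-algebras}, arXiv:1805.05637.

\bibitem[Th3]{Th3} K. Thomsen, {\em The factor type of dissipative KMS weights on graph $C^*$-algebras}, arXiv:1808.09661.

\bibitem[Th4]{Th4} K. Thomsen, {\em KMS weights on graph $C^*$-algebras}, arXiv:1409.3702.

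\bibitem[Th5]{Th5} K. Thomsen, {\em KMS states, conformal measures and ends in digraphs}, arXiv:1612.04716.

\end{thebibliography}

\end{document}
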